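\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title{Short proofs of strong approximation and weak closure\\
for vector fields with integer-valued fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caniato and Gaia showed that the $L^p$ vector fields with integer-valued
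fluxes on an $n$-dimensional cube are the strong limits of fields with
finitely many integer singularities, and that they form a weakly
sequentially closed class if $n\ge2$ and $p>1$. We give short, elementary
proofs of both theorems, independent of each other. The approximating fields
are defined by one explicit formula, and weak closure follows from the
Kolmogorov--Riesz compactness criterion. The proofs work on every bounded
open set, and the second one also covers $p=1$, a case left open by Caniato
and Gaia. We also recover their results on weights, on minimal connections
and on manifolds bi-Lipschitz equivalent to a cube or to its boundary.

\medskip\noindent
\textbf{MSC (2020)}: 46N20 (primary); 49Q15, 58E15 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper $\Omega\subset\R^n$ is an arbitrary bounded open set. Further
notation is collected in Section \ref{ss:notation}.

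\subsection{Motivation and statement of the results}
Let $u\in W^{1,n-1}(\Omega,\Sph^{n-1})$ be smooth away from a finite set, and
pull back by $u$ the normalized volume form of the sphere. The result, read
as a vector field, has as its divergence a sum of Dirac masses weighted by the
local degrees of $u$. In dimension three, the normalized curvature of a
$U(1)$-connection with finitely many monopoles has the same structure,
although it need not come from a map. Both are instances of the following
notion.

\begin{dfn}
A field $V\in L^p(\Omega,\R^n)$ has \emph{finitely many integer
singularities} if it is smooth outside a finite set $S\subset\Omega$ and
$\dv V=\sum_{x\in S}d_x\delta_x$ in $\Omega$, with $d_x\in\Z$. These fields
form the class $L^p_R(\Omega)$.
\end{dfn}

To minimize energies such as the abelian $p$-Yang--Mills functional one needs
to know the limits of these fields. The number of singularities may blow up
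along a sequence, but the fluxes remain quantized.

\begin{dfn}\label{def:flux}
A field $V\in L^1_{\rm loc}(\Omega,\R^n)$ has \emph{integer-valued fluxes} if,
for every $x\in\Omega$,
\[
 \int_{\partial Q_r(x)}V\cdot\nu\,d\Hm^{n-1}\in\Z
 \qquad\text{for a.e. $r>0$ such that }\overline{Q_r(x)}\subset\Omega .
\]
Those which lie in $L^p(\Omega,\R^n)$ form the class $L^p_\Z(\Omega)$.
\end{dfn}

The divergence theorem gives $L^p_R(\Omega)\subset L^p_\Z(\Omega)$, and the
coarea inequality \eqref{eq:coarea} below shows that $L^p_\Z(\Omega)$ is
strongly closed. The main theorem of Caniato and Gaia
\cite[Theorems 1.1 and 2.1]{CG} is the converse statement on the unit cube
$Q_1$, with the weights $\mu_q:=(\frac12-\|x\|_\infty)^q\,dx$. We prove it in
the following form, where $n/(n-1)$ means $+\infty$ if $n=1$.

\begin{thm}[Strong approximation]\label{thm:strong}
Let $n\ge1$ and $p\in[1,\infty)$, and let $V\in L^p_{\rm loc}(\Omega,\R^n)$
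have integer-valued fluxes.
\begin{enumerate}
\item Let $p<n/(n-1)$. If $V\in L^p(\Omega)$, then $V$ is the limit in
$L^p(\Omega)$ of a sequence in $L^p_R(\Omega)$. If $\Omega=Q_1$ and
$V\in L^p(Q_1,\mu_q)$ with $q\ge0$, then $V$ is the limit in $L^p(Q_1,\mu_q)$
of a sequence in $L^p_R(Q_1)$.
\item If $p\ge n/(n-1)$, then $\dv V=0$ in $\Omega$.
\end{enumerate}
\end{thm}

Since $L^p(Q_1,\mu_q)\subset L^p_{\rm loc}(Q_1)$, part 2 applies to every
weight $\mu_q$.

The class $L^p_\Z$ can also be described without cubes, by means of a notion
going back to \cite{BCL}.

\begin{dfn}\label{def:conn}
A \emph{connection} for $V\in L^1(\Omega,\R^n)$ is an integer rectifiable
$1$-current $L$ of finite mass in $\Omega$ such that
\begin{equation}\label{eq:conn}
 L(d\varphi)=-\int_\Omega V\cdot\nabla\varphi\,dx
 \qquad\text{for all }\varphi\in\Lip_0(\Omega).
\end{equation}
It is \emph{minimal} if it has least mass among all currents with boundary
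$\dv V$.
\end{dfn}

\begin{thm}\label{thm:char}
Let $n\ge1$, $p\in[1,\infty)$ and $V\in L^p(\Omega,\R^n)$. The following
conditions are equivalent.
\begin{enumerate}
\item $V$ has a connection.
\item If $f:\overline\Omega\to[a,b]$ is Lipschitz and $f=b$ on
$\partial\Omega$, then
$\int_{f^{-1}(t)}V\cdot\frac{\nabla f}{|\nabla f|}\,d\Hm^{n-1}\in\Z$ for a.e.
$t\in(a,b)$.
\item $V\in L^p_\Z(\Omega)$.
\end{enumerate}
When they hold, $V$ has a minimal connection.
\end{thm}

For $\Omega=Q_1$ this is \cite[Theorems 1.2 and 2.2]{CG}. On other domains and
on Lipschitz manifolds, condition 1 is taken in \cite{CG} as the definition of
the class. Theorem \ref{thm:manifold} extends the strong approximation to the
manifolds considered there.

Our last result concerns weak limits.

\begin{thm}[Weak closure]\label{thm:weak}
Let $n\ge2$ and $p\in[1,\infty)$. Then $L^p_\Z(\Omega)$ is weakly sequentially
closed in $L^p(\Omega,\R^n)$.
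\end{thm}

For $p>1$ and $\Omega$ bi-Lipschitz equivalent to a cube this is
\cite[Theorem 1.3]{CG}. The case $p=1$ is stated as open at the end of
\cite[Section 3]{CG}, and to our knowledge it is new.

\subsection{Related literature}
In dimension three, strong approximation was announced by Kessel and
Rivi\`ere \cite{KR} and proved by Caniato \cite{Can}. Petrache \cite{Pet}
treated the plane. The closest work to ours is \cite{CG}, which contains the
simplest proof that we know of. In the spirit of Bethuel's method \cite{Bet},
it sorts the cubes of a grid into good and bad ones and smooths the field on
the faces. It then fills the good cubes by solving a nonlinear Neumann
problem and the bad ones radially, shows that the bad cubes have small volume,
rescales, and restores smoothness by a Hodge decomposition. The cases $p=1$
and $n=1$ need separate arguments.

We replace these steps by the single formula \eqref{eq:Veps}. It interpolates
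the fluxes through the faces of a grid by smooth functions, and then
concentrates the divergence at points by means of a fixed kernel. No equation
is solved, and the result is already smooth off a finite set. Both parts of
Theorem \ref{thm:strong} follow from the one estimate \eqref{eq:key}.

The ingredients have known sources. From \cite{CG} we keep the choice of a
translated grid by averaging (see also \cite{White}), and the observation that
a bound on the fluxes excludes nonzero integers when $p\ge n/(n-1)$. Our
interpolant is a smooth variant of those of Whitney \cite{Whitney} and
Raviart--Thomas \cite{RT}. The kernel is the one in Bogovski\u\i's formula
\cite{Bog}; it is a smooth counterpart of the radial filling in \cite{CG}.
Our deduction of Theorem \ref{thm:char} from Theorem \ref{thm:strong} is a
condensed version of the one in \cite{CG}, and we claim no new idea for it.

Weak closure for $p>1$ was proved by Petrache and Rivi\`ere \cite{PR} in
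dimension three and in \cite{CG} for all $n\ge2$. These proofs put a metric on
the slices of a field and show that the slices depend H\"older continuously on
the radius. In \cite{CG} this relies on strong approximation and on
connections. We use none of these tools. We fix the size of a cube and show
that its flux, as a function of the centre, is compact in $L^1_{\rm loc}$.
The charge enclosed by a cube is also treated as a function of the cube in the
work of Canevari and Orlandi \cite{CO} on Sobolev maps.

\subsection{Organization of the paper}
Sections \ref{ss:model}--\ref{ss:proof} contain the complete proof of Theorem
\ref{thm:strong}. Connections are treated in Section \ref{ss:char} and
manifolds in Section \ref{ss:manifold}. Section \ref{s:weak} proves Theorem
\ref{thm:weak} and does not depend on Section \ref{s:strong}. No result of
\cite{CG} is used; its statements are numbered as in the arXiv version.

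\subsection{Notation}\label{ss:notation}
\begin{itemize}
\item $Q_r(x):=x+(-r/2,r/2)^n$ and $Q_r:=Q_r(0)$. A \emph{box} is a product of
$n$ bounded open intervals, and $\nu$ is its outer normal.
\item Fields in $L^p(\Omega)$ are taken Borel and are extended by zero.
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. Constants $C$ in Sections
\ref{ss:model}--\ref{ss:proof} depend only on $n$ and $p$.
\item For a box $P$ we set $\Omega_P:=\{x: x+\overline P\subset\Omega\}$,
which is open, and
\[
 \Phi_PV(x):=\int_{\partial P}V(x+y)\cdot\nu(y)\,d\Hm^{n-1}(y).
\]
By Fubini's theorem and the coarea formula,
\begin{gather}
 \|\Phi_PV\|_1\le\Hm^{n-1}(\partial P)\,\|V\|_1,\label{eq:bound}\\
 \int_0^{r_0}|\Phi_{Q_r}V(x)|\,dr\le2\|V\|_{L^1(Q_{r_0}(x))}.\label{eq:coarea}
\end{gather}
Fubini's theorem also shows that every $V\in L^1_\Z(\Omega)$ satisfies
\begin{equation}\label{eq:fubini}
 \text{for a.e. }r>0,\qquad \Phi_{Q_r}V\in\Z\ \text{ a.e. in }\Omega_{Q_r}.
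\end{equation}
\item $\Lip_0(\Omega)$ is the space of Lipschitz functions on $\R^n$ that
vanish outside $\Omega$, and $\M$ is the mass of a current.
\end{itemize}

\section{Strong $L^p$-approximation}\label{s:strong}
We first define two model functions. With the first we build a smooth field
close to $V$, whose divergence is a sum of bumps with the fluxes of $V$ as
coefficients. With the second we turn each bump into a Dirac mass.

\subsection{Two model functions}\label{ss:model}
Fix $\psi\in C_c^\infty(Q_2)$ with $\psi\ge0$ and
$\sum_{k\in\Z^n}\psi(\cdot-k)=1$, for instance a mollification of the
indicator function of $Q_1$. Then $\int\psi=1$. For $i=1,\dots,n$ and
$b\in\overline{Q_1}$ set
\[
 \beta_i(x):=\int_0^1\psi(x-te_i)\,dt,\qquad
 K_b(x):=(x-b)\int_1^\infty\psi\big(b+t(x-b)\big)\,t^{n-1}\,dt .
\]
Directly from the definition, $\beta_i\in C_c^\infty(Q_4)$ is nonnegative and
\begin{equation}\label{eq:beta}
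 \int\beta_i=1,\qquad \sum_{k\in\Z^n}\beta_i(\cdot-k)=1,\qquad
 \partial_i\beta_i=\psi-\psi(\cdot-e_i).
\end{equation}

\begin{lem}\label{lem:K}
The field $K_b$ is smooth off $b$, vanishes outside $Q_2$, and satisfies
\[
 |K_b(x)|\le C|x-b|^{1-n},\qquad \dv K_b=\delta_b-\psi\quad\text{in }\R^n .
\]
In particular $\|K_b\|_p\le C$ if $p<n/(n-1)$.
\end{lem}

\begin{proof}
The integrand vanishes unless $y:=b+t(x-b)\in Q_2$. This forces
$t\le C/|x-b|$, and $x\in Q_2$ by convexity. The smoothness, the support and
the bound follow. For a test function $\varphi$, changing variable from $x$ to
$y$ gives
\[
 \int K_b\cdot\nabla\varphi\,dx
 =\int\psi(y)\int_1^\infty\frac{y-b}{t^2}\cdot
   \nabla\varphi\Big(b+\frac{y-b}t\Big)\,dt\,dy
 =\int\psi(y)\big(\varphi(y)-\varphi(b)\big)\,dy.\qedhere
\]
\end{proof}

\subsection{Choice of a lattice}
Let $V\in L^p_\Z(\Omega)$ and $\eps>0$. Set
\[
 \omega(\eps):=\sup_{\|h\|_\infty\le3\eps}\|V(\cdot+h)-V\|_p ,
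\]
which tends to $0$ with $\eps$. Let $A_i(z)$ be the mean value of the
component $V_i$ on the face of $Q_\eps(z)$ with outer normal $e_i$. The flux
out of $Q_\eps(z)$ is then
\begin{equation}\label{eq:N}
 N(z):=\Phi_{Q_\eps}V(z)=\eps^{n-1}\sum_{i=1}^n\big(A_i(z)-A_i(z-\eps e_i)\big).
\end{equation}
Since $A_i$ is an average of translates of $V_i$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
 \|A_i(\cdot-\eps y)-V_i\|_p\le\omega(\eps)\quad(y\in Q_4),\qquad
 \|N\|_p\le n\,\eps^{n-1}\omega(\eps).
\end{equation}

For a.e. $a\in Q_\eps$, the functions $A_i$ are defined at all points of the
lattice $\Lambda:=a+\eps\Z^n$, and vanish at all but finitely many of them.
Define a smooth field $W$ by
\[
 W_i(x):=\sum_{z\in\Lambda}A_i(z)\,\beta_i\Big(\frac{x-z}\eps\Big),
 \qquad i=1,\dots,n.
\]
By \eqref{eq:beta}, \eqref{eq:N} and a shift of the summation index,
\begin{equation}\label{eq:divW}
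 \dv W(x)=\eps^{-n}\sum_{z\in\Lambda}N(z)\,\psi\Big(\frac{x-z}\eps\Big).
\end{equation}

\begin{lem}\label{lem:lattice}
For a.e. $\eps>0$ one can choose $a$ so that $N(z)\in\Z$ for every
$z\in\Lambda\cap\Omega_{Q_\eps}$ and
\begin{equation}\label{eq:key}
 \|W-V\|_p^p+\eps^{\,n-p(n-1)}\sum_{z\in\Lambda}|N(z)|^p\le C\,\omega(\eps)^p .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:fubini}, for a.e. $\eps$ the integrality holds for a.e. $a$. It
therefore suffices to prove that \eqref{eq:key} holds on average over
$a\in Q_\eps$. The average of $\sum_{z\in\Lambda}g(z)$ is
$\eps^{-n}\int_{\R^n}g$ for any measurable $g\ge0$. So the second term in
\eqref{eq:key} has average $\eps^{-p(n-1)}\|N\|_p^p\le n^p\omega(\eps)^p$.

For the first term, \eqref{eq:beta} and Jensen's inequality give
\[
 |W_i(x)-V_i(x)|^p\le\sum_{z\in\Lambda}\beta_i\Big(\frac{x-z}\eps\Big)
 |A_i(z)-V_i(x)|^p .
\]
Average over $a$, substitute $z=x-\eps y$ and integrate in $x$. By
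\eqref{eq:mink}, the average of $\|W_i-V_i\|_p^p$ is at most
\[
 \int\beta_i(y)\,\|A_i(\cdot-\eps y)-V_i\|_p^p\,dy\le\omega(\eps)^p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}\label{ss:proof}
We let $\eps\to0$ through the values allowed by Lemma \ref{lem:lattice}, and
use the lattices given there.

\medskip\noindent
\textbf{Part 1.} Let $V\in L^p_\Z(\Omega)$ with $p<n/(n-1)$. For
$z\in\Lambda$, put $b_z:=0$ if $\overline{Q_\eps(z)}\subset\Omega$. Otherwise
choose $b_z\in\overline{Q_1}$ with $z+\eps b_z\notin\Omega$. Define
\begin{equation}\label{eq:Veps}
 V_\eps(x):=W(x)+\eps^{1-n}\sum_{z\in\Lambda}N(z)\,
 K_{b_z}\Big(\frac{x-z}\eps\Big).
\end{equation}
The sum is finite, so $V_\eps$ lies in $L^p$ and is smooth off a finite set.
By \eqref{eq:divW} and Lemma \ref{lem:K},
\[
 \dv V_\eps=\sum_{z\in\Lambda}N(z)\,\delta_{z+\eps b_z}\qquad\text{in }\R^n .
\]
If $z+\eps b_z\in\Omega$, then $z\in\Omega_{Q_\eps}$ and $N(z)$ is an integer.
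Hence $V_\eps\in L^p_R(\Omega)$. At each point at most $2^n$ terms of the sum
in \eqref{eq:Veps} are nonzero, so
\[
 \|V_\eps-W\|_p^p\le C\eps^{\,n-p(n-1)}\sum_{z\in\Lambda}|N(z)|^p .
\]
By \eqref{eq:key} we conclude that $\|V_\eps-V\|_p\le C\omega(\eps)\to0$.

Now let $\Omega=Q_1$ and $V\in L^p(Q_1,\mu_q)$ with $q\ge0$. For
$\frac12<\lambda<1$ set $T_\lambda V(x):=\lambda^{n-1}V(\lambda x)$. This
field belongs to $L^p(Q_1)$, and its flux out of $Q_r(x)$ is that of $V$ out
of $Q_{\lambda r}(\lambda x)$. So it is a limit of fields of $L^p_R(Q_1)$ in
$L^p(Q_1)$, and also in $L^p(Q_1,\mu_q)$ because the weight is bounded. The
weight at $x$ is at most the weight at $\lambda x$, so the operators
$T_\lambda$ are uniformly bounded on $L^p(Q_1,\mu_q)$. As $\lambda\to1$ they
converge pointwise to the identity on the dense subspace $C_c(Q_1,\R^n)$.
Hence $T_\lambda V\to V$ in $L^p(Q_1,\mu_q)$, and the weighted statement
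follows.

\medskip\noindent
\textbf{Part 2.} The claim is local, so we may assume $V\in L^p(\Omega)$. Now
$n-p(n-1)\le0$, and \eqref{eq:key} gives $\sum_{z\in\Lambda}|N(z)|^p<1$ for
small $\eps$. Thus the integers $N(z)$, $z\in\Lambda\cap\Omega_{Q_\eps}$, all
vanish. By \eqref{eq:divW}, $\dv W=0$ on any given compact subset of $\Omega$
once $\eps$ is small. Since $W\to V$ in $L^p$, we get $\dv V=0$. \qed

\begin{rem}
The proof is quantitative. The error is at most $C\omega(\eps)$, and by
\eqref{eq:key} the field $V_\eps$ has at most
$C\eps^{p(n-1)-n}\omega(\eps)^p$ singular points in $\Omega$.
\end{rem}

\subsection{Characterization by connections}\label{ss:char}
We use the following classical facts.
\begin{itemize}
\item[(A)] \cite[Section IV]{BCL} For points $x_1^\pm,\dots,x_k^\pm$ of a
metric space $(X,d)$, the minimum of $\sum_jd(x_j^+,x^-_{\sigma(j)})$ over all
permutations $\sigma$ equals the maximum of
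$\sum_j(\varphi(x_j^+)-\varphi(x_j^-))$ over all $1$-Lipschitz functions
$\varphi$.
\item[(B)] \cite[\S27]{Simon} Integer rectifiable currents of finite mass are
complete for the mass norm. A sequence of integer rectifiable cycles with
bounded masses has a subsequence converging weakly to such a cycle.
\end{itemize}

If $L$ is carried by the rectifiable set $\Gamma$, with unit tangent $\tau$
and multiplicity $\theta$, then $L(d\varphi)$ in \eqref{eq:conn} means
$\int_\Gamma\theta\,\partial_\tau\varphi\,d\Hm^1$. Since $L$ is a limit in
mass of finite sums of Lipschitz arcs, both sides of \eqref{eq:conn} are
continuous under uniform convergence of $\varphi$ with bounded Lipschitz
constants. By truncation and mollification, it is therefore enough to check
\eqref{eq:conn} for $\varphi\in C_c^\infty(\Omega)$. Set
\[
 \ell(V):=\sup\Big\{\int_\Omega V\cdot\nabla\varphi\,dx:\
 \varphi\in C_c^\infty(\Omega),\ |\nabla\varphi|\le1\Big\}\le\|V\|_1 .
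\]
For the same reason, the supremum may be taken over $\Lip_0(\Omega)$. Every
current with boundary $\dv V$ has mass at least $\ell(V)$.

\begin{lem}\label{lem:conn}
Let $V_k\to V$ in $L^1(\Omega)$, where each $\dv V_k$ is a finite integer
combination of Dirac masses. Then $V$ has a connection of mass $\ell(V)$. The
same holds with $\Sph^n$ in place of $\Omega$.
\end{lem}

\begin{proof}
Suppose first that $\dv V$ is itself such a combination. Collapse
$\R^n\setminus\Omega$ to a point and use the distance
\[
 d(x,y):=\min\big\{|x-y|,\
 \dist(x,\R^n\setminus\Omega)+\dist(y,\R^n\setminus\Omega)\big\}.
\]
Add copies of the collapsed point to make the total charge zero, and apply
(A). Each pair of an optimal matching is joined by at most two segments, whose
total length is the distance between the pair. These segments form a connection
of mass at most $\ell(V)$. On $\Sph^n$ the total charge is already zero, and we
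use geodesics instead.

In general, we may assume $\|V_k-V\|_1\le2^{-k}$. Let $L_k$ and $I_k$ be the
connections just constructed for $V_k$ and for $V_{k+1}-V_k$. By (B), the
current $J_k:=L_k+\sum_{j\ge k}I_j$ is a connection for $V$, and
$\M(J_k)\le\ell(V)+4\cdot2^{-k}$. The currents $J_k-J_1$ are cycles of bounded
mass, so a subsequence converges weakly to an integer rectifiable cycle $Z$.
Then $J_1+Z$ is a connection for $V$, and its mass is at most $\ell(V)$ by
lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
$1\Rightarrow2$. For $h\in C([a,b])$, test \eqref{eq:conn} with
$\varphi(x):=\int_{f(x)}^bh$, extended by zero. Apply the coarea formula in
$\Omega$ and the area formula on $\Gamma$. Since $h$ is arbitrary, for a.e.
$t\in(a,b)$
\[
 \int_{f^{-1}(t)}V\cdot\frac{\nabla f}{|\nabla f|}\,d\Hm^{n-1}
 =-\sum_{x\in\Gamma\cap f^{-1}(t)}\theta(x)\sgn\partial_\tau f(x).
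\]
For a.e. $t$ the right side is a finite sum of integers, because
$\M(L)<\infty$.

$2\Rightarrow3$. If $\overline{Q_{r_0}(x_0)}\subset\Omega$, take
$f(x):=\min\{2\|x-x_0\|_\infty,r_0\}$.

$3\Rightarrow1$. Apply Theorem \ref{thm:strong} with $p=1$ and then Lemma
\ref{lem:conn}. The connection obtained has mass $\ell(V)$, so it is minimal.
\end{proof}

\subsection{Lipschitz cubes and spheres}\label{ss:manifold}
Let $M$ be an oriented Lipschitz submanifold of a Euclidean space, bi-Lipschitz
equivalent to $Q_1\subset\R^n$ or to the boundary of an $(n+1)$-dimensional
cube. Here it is convenient to replace fields by $(n-1)$-forms $F$ of class
$L^p$. We say that $F\in\Omega^{n-1}_{p,\Z}(M)$ if $F$ has a connection, that
is, an integer rectifiable $1$-current $L$ of finite mass with
$L(d\varphi)=-\int_Md\varphi\wedge F$ for all compactly supported Lipschitz
$\varphi$. We say that $F\in\Omega^{n-1}_{p,R,\infty}(M)$ if $F$ is locally
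bounded off a finite set and $dF$ is a finite integer combination of Dirac
masses. The next statement is \cite[Theorem 2.3]{CG}.

\begin{thm}\label{thm:manifold}
For $p\in[1,\infty)$, the $L^p$-closure of $\Omega^{n-1}_{p,R,\infty}(M)$ is
$\Omega^{n-1}_{p,\Z}(M)$. If $p\ge n/(n-1)$, this is the space of closed $L^p$
forms. If $M$ is smooth, the approximating forms can be taken smooth off
finite sets.
\end{thm}

For the last two assertions we use de Rham's regularization, in the following
form.
\begin{itemize}
\item[(C)] \cite[Section 12]{GT} On a smooth Riemannian manifold, every closed
$L^p$ form $F$, $1\le p<\infty$, is an $L^p$-limit of smooth closed forms $F'$
such that $F-F'$ is exact in the sense of distributions.
\end{itemize}

\begin{proof}
The two classes and $L^p$-convergence are preserved by bi-Lipschitz maps. For
the first two assertions we may thus assume that $M$ is $Q_1$ or $\Sph^n$. By
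Lemma \ref{lem:conn}, the closure is contained in $\Omega^{n-1}_{p,\Z}(M)$.
Conversely, let $F$ have a connection. If $p\ge n/(n-1)$, then Theorems
\ref{thm:char} and \ref{thm:strong}, applied in charts, give $dF=0$, and every
closed form lies in the closure by (C). If $p<n/(n-1)$ and $M=Q_1$, the same
two theorems give the approximation.

Let now $p<n/(n-1)$ and $M=\Sph^n$. Stereographic projection identifies each
cap $U^\pm:=\{\pm x_{n+1}>-\frac12\}$ with a ball. Hence there are forms
$F_k^\pm$ on $U^\pm$ with finitely many integer singularities and
$\|F_k^\pm-F\|_{L^p(U^\pm)}\le2^{-k}$. By Fubini's theorem, some parallel
$\Sigma=\{x_{n+1}=s\}$, $|s|<\frac12$, avoids all their singular points and is
such that the restriction $g_k$ of $F_k^--F_k^+$ to $\Sigma$ tends to $0$ in
$L^p(\Sigma)$. As $\Sigma$ bounds a cap inside each of $U^+$ and $U^-$, Stokes'
theorem gives $\int_\Sigma g_k\in\Z$.

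Let $\pi$ be the projection onto $\Sigma$ along meridians, and define
\[
 F_k:=F_k^++\pi^*g_k\ \text{ on }\{x_{n+1}>s\},\qquad
 F_k:=F_k^-\ \text{ on }\{x_{n+1}<s\}.
\]
The two pieces have the same restriction to $\Sigma$, so $dF_k$ has no part on
$\Sigma$. The form $\pi^*g_k$ is closed off the north pole, where it has the
integer charge $\pm\int_\Sigma g_k$. If $\rho$ is the distance to that pole,
then $|\pi^*g_k|\le C\rho^{1-n}|g_k|\circ\pi$ on the upper cap. Since
$(n-1)(p-1)<1$, it follows that
$\|\pi^*g_k\|_{L^p}\le C\|g_k\|_{L^p(\Sigma)}\to0$. Hence
$F_k\in\Omega^{n-1}_{p,R,\infty}(\Sph^n)$ and $F_k\to F$.

Finally, let $M$ be smooth and $F\in\Omega^{n-1}_{p,R,\infty}(M)$, with $dF$
supported in the finite set $S$. Apply (C) on $M\setminus S$. By exactness,
$\int_Md\varphi\wedge(F-F')=0$ for every test function $\varphi$ that is
locally constant near $S$. Any test function is a limit of these, with
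differentials converging boundedly a.e. Thus $dF'=dF$ on $M$, and $F'$ is
smooth off $S$.
\end{proof}

\section{Weak $L^p$-closure}\label{s:weak}
When a cube is moved by a small distance $t$, its flux changes by the fluxes
out of two thin slabs. We cut these into boxes of size $t$. The bounded part
of a field cannot produce a nonzero integer flux out of so small a box, so the
change is controlled by the large values of the field alone. This gives
compactness of the fluxes.

We use repeatedly that $\Phi_PV=\sum_j\Phi_{P_j}V$ a.e. when a box $P$ is cut
into finitely many boxes $P_j$. We also use that integer-valued functions form
a strongly closed subset of $L^1$.

\subsection{Fluxes through boxes}

\begin{lem}\label{lem:box}
A field $V\in L^1(\Omega,\R^n)$ has integer-valued fluxes if and only if
$\Phi_PV\in\Z$ a.e. in $\Omega_P$ for every box $P$. It suffices to check this
for the cubes $P=Q_r$.
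\end{lem}

\begin{proof}
Let $V\in L^1_\Z(\Omega)$. By \eqref{eq:fubini}, there are boxes
$P_j\subset P$ with $|P\setminus P_j|\to0$, each of which is cut into equal
cubes of a side length admissible in \eqref{eq:fubini}. Then
$\Phi_{P_j}V\in\Z$ a.e. in $\Omega_P$. Moreover $\Phi_{P_j}V\to\Phi_PV$ in
$L^1$. Indeed, this holds for fields in $C^1_c(\R^n)$ by the divergence
theorem, and in general by density and \eqref{eq:bound}.

Conversely, assume the condition for cubes and let
$\overline{Q_{r_0}(x_0)}\subset\Omega$. By Fubini's theorem there are points
$x_j\to x_0$ with $\Phi_{Q_r}V(x_j)\in\Z$ for a.e. $r<r_0$. By
\eqref{eq:coarea},
\[
 \int_0^{r_0}|\Phi_{Q_r}V(x_j)-\Phi_{Q_r}V(x_0)|\,dr
 \le2\|V(\cdot+x_j)-V(\cdot+x_0)\|_1\to0 .
\]
Hence $\Phi_{Q_r}V(x_0)\in\Z$ for a.e. $r<r_0$.
\end{proof}

\begin{lem}\label{lem:transl}
Let $V\in L^1_\Z(\Omega)$, $Q=Q_r$, $0<t\le r$ and $\lambda:=t^{1-n}/(4n)$.
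Then, for $i=1,\dots,n$,
\begin{equation}\label{eq:transl}
 \int_{\Omega_Q\cap(\Omega_Q-te_i)}|\Phi_QV(x+te_i)-\Phi_QV(x)|\,dx
 \le8n(2r)^{n-1}\int_{\{|V|>\lambda\}}|V|\,dx .
\end{equation}
\end{lem}

\begin{proof}
Put $V':=V\mathbf 1_{\{|V|>\lambda\}}$. Let $P$ be a box with all sides at
most $t$, so that $\Hm^{n-1}(\partial P)\le2nt^{n-1}$. Then
$|\Phi_P(V-V')|\le\frac12$. By Lemma \ref{lem:box}, $\Phi_PV$ is an integer
a.e. in $\Omega_P$. Whether or not this integer is zero, we get
$|\Phi_PV|\le2|\Phi_PV'|$ there. Thus, by \eqref{eq:bound},
\begin{equation}\label{eq:small}
 \|\Phi_PV\|_{L^1(\Omega_P)}\le4nt^{n-1}\|V'\|_1 .
\end{equation}
Up to their boundaries, $(Q+te_i)\setminus Q$ and $Q\setminus(Q+te_i)$ are
boxes $S^+$ and $S^-$ with one side equal to $t$ and the others equal to $r$.
We have
\[
 \Phi_QV(\cdot+te_i)-\Phi_QV=\Phi_{S^+}V-\Phi_{S^-}V\qquad\text{a.e.}
\]
Cut each of $S^\pm$ into $\lceil r/t\rceil^{n-1}\le(2r/t)^{n-1}$ boxes $P$
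with sides at most $t$. For each of these, $\Omega_P$ contains
$\Omega_Q\cap(\Omega_Q-te_i)$. Summing \eqref{eq:small} over them gives
\eqref{eq:transl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
Let $V_k\in L^p_\Z(\Omega)$ converge weakly to $V$ in $L^p$. Since $\Omega$ is
bounded, the convergence also holds weakly in $L^1$. Moreover
\[
 \sup_k\int_{\{|V_k|>\lambda\}}|V_k|\,dx\to0\qquad\text{as }\lambda\to\infty .
\]
For $p>1$ the left side is at most $\lambda^{1-p}\sup_k\|V_k\|_p^p$. For $p=1$
this is the Dunford--Pettis theorem \cite[Theorem 4.30]{Brezis}.

Fix $Q=Q_r$. As $n\ge2$, the threshold $\lambda$ of Lemma \ref{lem:transl}
tends to infinity when $t\to0$. Decomposing a translation into $n$ coordinate
translations, we obtain for every compact set $E\subset\Omega_Q$
\[
 \sup_k\|\Phi_QV_k(\cdot+h)-\Phi_QV_k\|_{L^1(E)}\to0\qquad\text{as }h\to0 .
\]
By \eqref{eq:bound}, the sequence $\Phi_QV_k$ is bounded in $L^1$ and
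converges weakly to $\Phi_QV$. The Kolmogorov--Riesz criterion
\cite[Theorem 4.26]{Brezis}, applied after multiplication by a cut-off
function, shows that it is relatively compact in $L^1_{\rm loc}(\Omega_Q)$.
It therefore converges strongly there, and so $\Phi_QV\in\Z$ a.e. in
$\Omega_Q$. Since $r$ was arbitrary, Lemma \ref{lem:box} gives
$V\in L^p_\Z(\Omega)$. \qed

\begin{rem}
The proof uses $n\ge2$ only to have $t^{1-n}\to\infty$, and it uses
equi-integrability to control the right side of \eqref{eq:transl}. Neither can
be dropped. For $n=1$, rapidly oscillating integer-valued step functions
converge weakly to any given continuous function. Sequences that are merely
bounded in $L^1$ can lose the integrality of their fluxes in the limit; see
\cite[Section 8]{PR}.
\end{rem}

\end{document}
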